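\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\p{\partial}
\def\ve{\varepsilon}
\def\l{\lambda}
\def\L{\Lambda}
\def\i{\sqrt{-1}}
\def\t{\triangle}
\def\osc{\operatorname{osc}}
\def\Ent{\operatorname{Ent}}
\def\Ric{\operatorname{Ric}}
\def\tr{\operatorname{tr}}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{rmk}[prop]{Remark}

\begin{document}
\title[Sharp estimates for the scalar curvature equation]
{Sharp a priori estimates for the scalar curvature equation on compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider K\"ahler metrics $\omega_\phi$ in a fixed class whose scalar curvature is bounded in $L^p$ for some $p>n$. We prove that the oscillation of $\phi$, the logarithm of the volume ratio and $\log\sup(n+\t\phi)$ are at most a linear function of Aubin's energy $I(\phi)$. The reverse inequalities also hold, so the result is sharp for each metric. In particular the estimate $n+\t\phi\leq Ce^{C\osc\phi}$, known from Yau's solution of the Calabi conjecture, holds for the scalar curvature equation. As an application, constant scalar curvature metrics blow up at least polynomially when the complex structure approaches an unstable one.
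\end{abstract}
\maketitle

\section{Introduction}
Let $(M,g)$ be a compact connected K\"ahler manifold of complex dimension $n\geq2$, with K\"ahler form $\omega$, and put $V=\int_M\omega^n$. By a K\"ahler potential we mean a smooth function $\phi$ with $\omega_\phi=\omega+\i\p\bar\p\phi>0$. We write $\t$ and $\t_\phi$ for the complex Laplacians of $\omega$ and $\omega_\phi$, and
\[
d\mu=V^{-1}\omega^n,\qquad d\mu_\phi=V^{-1}\omega_\phi^n=e^Fd\mu,
\]
\[
\L=n+\t\phi,\qquad \l=\tr_\phi\omega=n-\t_\phi\phi .
\]
The scalar curvature of $\omega_\phi$ is
\begin{equation}\label{E-R}
R_\phi=-\t_\phi F+\tr_\phi\Ric(\omega),
\end{equation}
and its average $\underline R$ does not depend on $\phi$. Two weak measures of the size of $\phi$ are Aubin's energy and the entropy,
\[
I(\phi)=\int_M\phi\,(d\mu-d\mu_\phi),\qquad \Ent(\phi)=\int_MF\,d\mu_\phi .
\]

When $F$ is a given smooth function, the second order estimate of Aubin \cite{Aubin} and Yau \cite{Yau} reads
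\begin{equation}\label{E-Yau}
0<n+\t\phi\leq Ce^{C(\phi-\inf\phi)}.
\end{equation}
Chen and He \cite{Chen-He} bounded $\t\phi$ assuming only $F\in W^{1,p_0}$, $p_0>2n$. They did this with a view to their Guiding Problem: if the scalar curvature is constant (the cscK equation), does a bound on the potential yield bounds on its second and higher derivatives, as it does in \eqref{E-Yau}?

Much has been learned since. For the Monge-Amp\`ere equation, Li, Wang and Zheng \cite{LWZ} proved the $C^{2,\alpha}$ estimate with $F\in C^\alpha$, and Seyyedali \cite{Sey} proved $W^{2,p}$ estimates with $F$ continuous. The Guiding Problem was answered by Chen and Cheng \cite{CC1}, who showed that a bound on the entropy, or on the potential, bounds every derivative of a cscK metric. Their estimates were extended to scalar curvature in $L^p$ by Lu and Seyyedali \cite{LS} and, for all $p>n$, by Li, Zhang and Zheng \cite{LZZ}. This extends the Calabi flow as long as such a norm stays bounded. The flow is now known to exist for all time on surfaces \cite{CLWZ}, and to develop singularities in high dimensions \cite{OpenAI}.

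These theorems on scalar curvature are compactness statements: they apply to families of bounded entropy and state no rate. They therefore say nothing about a family that diverges, which is the situation met near an unstable class or complex structure. Estimate \eqref{E-Yau} is different, since it is explicit in $\phi$. Our main result is the corresponding explicit answer to the Guiding Problem.

\begin{theo}\label{T}
Let $p>n$ and $K>0$. There is $C=C(M,g,p,K)$ such that every K\"ahler potential with $\|R_\phi\|_{L^p(d\mu_\phi)}\leq K$ satisfies
\begin{equation}\label{E-main}
\osc\phi+\|F\|_{L^\infty}+\log\sup_M\,(n+\t\phi)\leq C\,(1+I(\phi)).
\end{equation}
In particular $n+\t\phi\leq Ce^{C\osc\phi}$. If $R_\phi$ is constant and $\sup\phi=0$, then for every $k$
\begin{equation}\label{E-Ck}
\|\phi\|_{C^k(M,g)}\leq e^{C_k(1+I(\phi))},\qquad C_k=C_k(M,g).
\end{equation}
\end{theo}

\begin{rmk}
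Theorem \ref{T} is sharp for each metric to which it applies. Indeed, every K\"ahler potential satisfies
\begin{equation}\label{E-conv}
I(\phi)\leq\osc\phi\leq C(1+\sup F),\qquad \sup F\leq n\log\sup\,(n+\t\phi),
\end{equation}
where the second inequality is Lemma \ref{L-1} below. So the energy and the three terms on the left of \eqref{E-main} are all comparable, up to additive constants.

They need not be bounded. On $\mathbb{CP}^n$ with the Fubini-Study metric, the potentials $\log(\ve^2+|z|^2)-\log(1+|z|^2)$, $0<\ve<1$, are cscK and have oscillation $\log\ve^{-2}$. At their minimum point $n+\t\phi=n\ve^{-2}$. Hence $\osc\phi$ cannot be replaced by $\phi-\inf\phi$ as in \eqref{E-Yau}.
\end{rmk}

Theorem \ref{T} rests on two {\it a priori} estimates. The first one uses the scalar curvature from one side only.

\begin{theo}\label{T-0}
If $p>n$ and $\|\max(R_\phi,0)\|_{L^p(d\mu_\phi)}\leq K$, then
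\[
\osc\phi+\sup F+\Ent(\phi)\leq C(M,g,p,K)\,(1+I(\phi)).
\]
\end{theo}

For K\"ahler-Einstein metrics on Fano manifolds, the inequality $\osc\phi\leq C(1+I(\phi))$ is classical \cite{BM,Tian}. Its proof uses the lower bound of the Ricci curvature to control the Green function. We have no such bound here.

The second estimate also covers the twisted equations $R_\phi=\tr_\phi\chi+f$ with $\chi$ bounded and $f\in L^p(d\mu_\phi)$.

\begin{theo}\label{T-1}
Let $p>n$. Suppose that
\begin{equation}\label{E-H}
|\t_\phi F|\leq K\l+h,\qquad h\geq1\ \text{smooth},\qquad \|h\|_{L^p(d\mu_\phi)}\leq K,
\end{equation}
and put $L=1+\Ent(\phi)$. There are $p_0=p_0(n,p)>2n$ and $C=C(M,g,p,K)$ such that
\[
\osc\phi+\|F\|_{L^\infty}\leq CL,\qquad
\sup\,(n+\t\phi)+\|F\|_{W^{1,p_0}}\leq e^{CL}.
\]
\end{theo}

We give three consequences, none of which follows from a compactness statement. Let $\mathcal M$ be Mabuchi's K-energy, with $\mathcal M(0)=0$.

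\begin{cor}\label{C}
\begin{enumerate}
\item If $\mathcal M\geq\delta I-D$ with $\delta,D>0$, then the cscK potential given by \cite{CC2}, normalized by $\sup\phi=0$, satisfies $\|\phi\|_{C^k}\leq e^{C_k(1+D/\delta)}$.
\item Let $J_t$, $0\leq t\leq1$, be a smooth family of complex structures compatible with $\omega$. Suppose that the Calabi energy has positive infimum on $(M,J_0,[\omega])$. Then there are $c,C>0$ such that any cscK potential $\phi_t$ for $J_t$ satisfies
\[
I(\phi_t)\geq c\log(1/t)-C,\qquad \sup\,(n+\t\phi_t)\geq c\,t^{-c}.
\]
\item Let $\omega_t$ be a Calabi flow starting at $\omega$ whose scalar curvature is uniformly bounded in $L^p$, $p>n$. Then $e^{-C(1+t)}\omega\leq\omega_t\leq e^{C(1+t)}\omega$ with $C$ independent of $t$.
\end{enumerate}
\end{cor}

By \cite{Donaldson}, the hypothesis in (2) holds for a polarized manifold that is not K-semistable.

The main point of the proof is the $L^\infty$ estimate. It combines two facts. First, the oscillation of a potential is bounded by the {\it logarithm} of the $L^q$ norm of its density. Second, a subsolution for $\t_\phi$ of height $N\geq\sup F$ exceeds $N/4$ on a set whose $d\mu_\phi$-measure is bounded below independently of $N$. The logarithm in the first fact is what makes $N$ cancel in the second. Comparison with an auxiliary Monge-Amp\`ere equation is an idea from \cite{CC1,CC2,GPT}; see also \cite{GL} and the mean value inequalities of \cite{GPS}.

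The integral estimates in Sections \ref{S-3} and \ref{S-4} adapt those of Chen and Cheng \cite{CC1}, with an auxiliary potential to absorb the $L^p$ term (compare \cite{LS,LZZ}). We arrange them so that no De Giorgi or Evans-Krylov estimate is used, since the constants in those are not polynomial in the ellipticity. They reach $F\in W^{1,p_0}$ with $p_0>2n$, and the Moser iteration of \cite{Chen-He} then applies.

We stress that the existence of {\it some} bound in Theorem \ref{T} is due to \cite{CC1,LZZ}; what is new is its optimal form. We do not treat the critical exponent $p=n$, and we do not settle the long time existence of the Calabi flow in the dimensions left open in \cite{CLWZ}.

\section{The $L^\infty$ estimate}
From now on $\sup\phi=0$ and $L=1+\Ent(\phi)\geq1$. Constants $C,c>0$ depend only on $M,g,K$ and the exponents involved. We use Yau's solution of the Calabi conjecture \cite{Yau} and the following two results.

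There is $\alpha>0$ such that every K\"ahler potential $\psi$ with $\sup\psi=0$ satisfies \cite{Tian}
\begin{equation}\label{E-alpha}
\int_Me^{-\alpha\psi}d\mu\leq C .
\end{equation}
If $r>1$ and $d\mu_v=f\,d\mu$ with $\|f\|_{L^r(d\mu)}\leq2$, then \cite{K98}
\begin{equation}\label{E-Kol}
\osc v\leq C .
\end{equation}

\begin{lemma}\label{L-1}
If $q>1$ and $\psi$ is a K\"ahler potential with $d\mu_\psi=f\,d\mu$, then
\[
\osc\psi\leq C\left(1+\log\|f\|_{L^q(d\mu)}\right).
\]
\end{lemma}
\begin{proof}
Let $\sup\psi=0$ and $r=(1+q)/2$. For $s>0$ choose a smooth function $0\leq\eta\leq1$ which is $1$ on $\{\psi\leq-s-1\}$ and $0$ on $\{\psi\geq-s\}$. By the H\"older inequality and \eqref{E-alpha},
\[
\|\eta f\|_{L^r(d\mu)}\leq\|f\|_{L^q(d\mu)}\left(Ce^{-\alpha s}\right)^{\frac1r-\frac1q}\leq2^{-n-2}
\]
for $s=C(1+\log\|f\|_{L^q(d\mu)})$. So there is a constant $b\in[1/2,1]$ for which
\[
d\mu_v=(2^{n+1}\eta f+b)\,d\mu
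\]
has a smooth solution, and $\osc v\leq C$ by \eqref{E-Kol}. At a minimum point of $\psi-v/2$ we have $\omega_\psi\geq\omega_{v/2}\geq\omega_v/2$, and therefore $f\geq2\eta f$. Thus $\eta<1$ and $\psi>-s-1$ at this point. It follows that $\psi\geq-s-1-\frac12\osc v$ on $M$.
\end{proof}

\begin{lemma}\label{L-2}
Let $h\geq1$ be smooth with $\|h\|_{L^p(d\mu_\phi)}\leq K$, $p>n$, and let $w$ be a smooth function with $\t_\phi w\geq\l-h$. If $\sup w\geq\max(1,\sup F)$, then
\[
\sup w\leq C\int_M\max(w,0)\,d\mu_\phi .
\]
\end{lemma}
\begin{proof}
Put $N=\sup w$, $m=\mu_\phi(\{w>N/4\})>0$ and $\delta=1-n/p$. It suffices to show that $m\geq c$.

Choose a smooth function $0\leq\eta\leq1$ which is $1$ on $\{w\geq N/2\}$ and $0$ on $\{w\leq N/4\}$. By the H\"older inequality,
\[
b=\int_M(\eta h^n+m^\delta)\,d\mu_\phi\quad\text{satisfies}\quad m^\delta\leq b\leq(K^n+1)m^\delta .
\]
If $b\geq1$ we are done, so let $\ve=b^{1/n}<1$. Solve
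\[
d\mu_\psi=b^{-1}(\eta h^n+m^\delta)\,d\mu_\phi,\qquad\sup\psi=0 .
\]
The density $f$ of $d\mu_\psi$ with respect to $d\mu$ is at most $2m^{-\delta}h^ne^F$. Since $F\leq N$, for $q=p/n$ we get
\[
\int_Mf^qd\mu\leq(2m^{-\delta})^qe^{(q-1)N}K^p .
\]
As $N\geq1$, Lemma \ref{L-1} gives
\begin{equation}\label{E-2-1}
\osc\psi\leq CN\left(1+\log(1/m)\right).
\end{equation}

On $\{w\geq N/2\}$ the arithmetic-geometric mean inequality gives $\t_\phi\psi\geq nh/\ve-\l$, and so
\[
\t_\phi(w+\ve\psi)\geq(1-\ve)\l+(n-1)h>0 .
\]
The maximum of $w+\ve\psi$ is therefore attained outside this set, and it is at most $N/2$. Evaluating at a maximum point of $w$, we find $N/2\leq\ve\osc\psi$. We insert \eqref{E-2-1} and divide by $N$:
\[
\tfrac12\leq Cm^{\delta/n}\left(1+\log(1/m)\right).
\]
Hence $m\geq c$.
\end{proof}

\begin{prop}\label{P-1}
Let $h$ be as in Lemma \ref{L-2}. If $\t_\phi F\geq-K\l-h$, then $\sup F+\osc\phi\leq CL$. If also $\t_\phi F\leq K\l+h$, then $\inf F\geq-CL$.
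\end{prop}
\begin{proof}
By Jensen's inequality and \eqref{E-alpha},
\[
\int_M(-\alpha\phi-F)\,d\mu_\phi\leq\log\int_Me^{-\alpha\phi}d\mu\leq C .
\]
Since $xe^x\geq-1/e$, we also have $\int_M|F|\,d\mu_\phi\leq\Ent(\phi)+1$. Thus
\begin{equation}\label{E-2-2}
\int_M(|\phi|+|F|)\,d\mu_\phi\leq CL .
\end{equation}
Let $A=K+1$. The function $w=F-A\phi$ satisfies $w\geq F$ and
\[
\t_\phi w\geq\l-(1+nA)h .
\]
Either $\sup w\leq1$, or Lemma \ref{L-2} applies with $(1+nA)h$ in place of $h$. In both cases $\sup F\leq\sup w\leq CL$ by \eqref{E-2-2}. Lemma \ref{L-1} now gives $\osc\phi\leq CL$.

Under the second hypothesis, $w=-F-A\phi$ satisfies the same differential inequality. Either $\sup w\leq\max(1,\sup F)\leq CL$, or Lemma \ref{L-2} and \eqref{E-2-2} give $\sup w\leq CL$. Finally $-F\leq w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-0}]
By \eqref{E-R}, the first part of Proposition \ref{P-1} applies, with a smooth $h$ between $1+\max(R_\phi,0)$ and $2+\max(R_\phi,0)$ and a larger $K$. It remains to prove $L\leq C(1+I(\phi))$. Put
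\[
E=\int_M|\phi|\,d\mu_\phi=I(\phi)+\int_M|\phi|\,d\mu\leq I(\phi)+C .
\]
We recall the Chen-Tian formula \cite{Chen-K}
\[
\begin{split}
\mathcal M(\phi)=\Ent(\phi)&+\frac{\underline R}{(n+1)V}\sum_{k=0}^n\int_M\phi\,\omega^k\wedge\omega_\phi^{n-k}\\
&-\frac1V\sum_{k=0}^{n-1}\int_M\phi\,\Ric(\omega)\wedge\omega^k\wedge\omega_\phi^{n-1-k}.
\end{split}
\]
Integration by parts shows that $\int_M|\phi|\,\omega^k\wedge\omega_\phi^{n-k}$ is nonincreasing in $k$. Hence $\Ent(\phi)\leq\mathcal M(\phi)+CE$.

Let $u_t$, $0\leq t\leq1$, be the weak geodesic of \cite{Chen} from $u_0=\phi$ to $u_1=0$. The comparison principle and convexity in $t$ give $\phi\leq u_t\leq(1-t)\phi$, so that $0\leq\dot u_0\leq|\phi|$. Berman and Berndtsson \cite[Theorem 1.1 and Lemma 3.5]{BB} proved that $\mathcal M(u_t)$ is convex and that
\[
\mathcal M(u_1)-\mathcal M(u_0)\geq\int_M(\underline R-R_\phi)\,\dot u_0\,d\mu_\phi .
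\]
With $p'=p/(p-1)$, it follows that
\[
\mathcal M(\phi)\leq\int_M\max(R_\phi-\underline R,0)\,|\phi|\,d\mu_\phi
\leq C\|\phi\|_{L^{p'}(d\mu_\phi)}\leq C(\osc\phi)^{1/p}E^{1/p'} .
\]
Since $\osc\phi\leq CL$, we obtain $L\leq1+CE+CL^{1/p}E^{1/p'}$. By Young's inequality, $L\leq C(1+E)$.
\end{proof}

\section{Estimates of $\t\phi$}\label{S-3}
In this section and the next we assume \eqref{E-H}; note that $K\geq1$. Proposition \ref{P-1} gives $|F|+|\phi|\leq CL$. The letter $P$ denotes a constant of the form $e^{CL}$, which may change from line to line. We write $\|\cdot\|_q$ for the norm of $L^q(d\mu_\phi)$, and integrals are taken against $d\mu_\phi$ unless another measure is shown. Gradients are normalized by $|\nabla f|^2=g^{i\bar j}f_if_{\bar j}$, and a subscript $\phi$ refers to $\omega_\phi$. We have
\begin{equation}\label{E-3-0}
\L\leq e^F\l^{n-1},\qquad\l\leq e^{-F}\L^{n-1},\qquad|\nabla f|^2\leq\L|\nabla f|_\phi^2 .
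\end{equation}
If $-B\leq0$ is a lower bound for the bisectional curvature of $g$, Yau's computation \cite{Yau} (see also \cite[Lemma 2.1]{Sey}) gives
\begin{equation}\label{E-3-1}
\t_\phi\log\L\geq\frac{\t F}{\L}-B\l .
\end{equation}

\begin{prop}\label{P-2}
For each $q\geq1$ we have $\|\L\|_q+\|\l\|_q\leq P$.
\end{prop}
\begin{proof}
Let $b=\int_Mh^n\in[1,K^n]$ and solve $d\mu_\psi=b^{-1}h^nd\mu_\phi$ with $\sup\psi=0$. The density of $d\mu_\psi$ has norm at most $P$ in $L^{p/n}(d\mu)$, so $|\psi|\leq CL$ by Lemma \ref{L-1}. The arithmetic-geometric mean inequality gives $K\t_\phi\psi\geq h-K\l$. Put
\[
A=2K+B+1,\qquad W=F+A\phi-K\psi,\qquad v=\L e^{-(q+1)W}.
\]
Then $|W|\leq CL$ and $\t_\phi W\leq An-(B+1)\l$. By \eqref{E-3-1},
\[
\t_\phi\log v\geq\frac{\t F}{\L}+(q+1)(\l-An).
\]
We multiply by $v^q$ and integrate:
\begin{equation}\label{E-3-2}
q\int_Mv^q|\nabla\log v|_\phi^2+(q+1)\int_Mv^q(\l-An)\leq-\int_M\frac{v^q}{\L}\,\t F .
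\end{equation}

To estimate the right hand side, set
\[
G=(q+1)W-F=qF+(q+1)(A\phi-K\psi),
\]
so that $v^q\L^{-1}d\mu_\phi=v^{q-1}e^{-G}d\mu$. Since $\t\phi=\L-n$, $\t\psi\geq-n$ and $A\geq K$,
\[
q\,\t F\geq\t G-(q+1)A\L .
\]
Integrating by parts with respect to $g$, and using \eqref{E-3-0} in the last step,
\[
\begin{split}
-\int_Mv^{q-1}e^{-G}\t G\,d\mu
&=\int_Mv^{q-1}e^{-G}\left((q-1)\langle\nabla\log v,\nabla G\rangle-|\nabla G|^2\right)d\mu\\
&\leq\frac{(q-1)^2}4\int_Mv^{q-1}e^{-G}|\nabla\log v|^2d\mu\\
&\leq\frac{(q-1)^2}4\int_Mv^q|\nabla\log v|_\phi^2 .
\end{split}
\]
As $(q-1)^2/(4q)\leq q$, this term is absorbed by the left hand side of \eqref{E-3-2}. We are left with
\[
\int_Mv^q\l\leq A_1\int_Mv^q,\qquad A_1=(n+1)A .
\]
The set $\{\l>2A_1\}$ therefore carries at most half of $\int_Mv^q$. On its complement $\L\leq P$ by \eqref{E-3-0}, and so $v\leq P$. Hence $\|v\|_q\leq P$ and $\|\L\|_q\leq P$. The bound for $\l$ follows from \eqref{E-3-0}, since $q$ is arbitrary.
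\end{proof}

This yields a Sobolev inequality for $\omega_\phi$. Let $1<\kappa<n/(n-1)$ and define $r\in(1,2)$ by $1/r=1/(2\kappa)+1/(2n)$. On $(M,g)$ we have $W^{1,r}\subset L^{2\kappa}$, and \eqref{E-3-0} gives
\[
\||\nabla f|\|_r\leq\|\L^{1/2}\|_{2r/(2-r)}\,\||\nabla f|_\phi\|_2 .
\]
Since $P^{-1}d\mu\leq d\mu_\phi\leq Pd\mu$, Proposition \ref{P-2} implies
\begin{equation}\label{E-Sob}
\|f\|_{2\kappa}^2\leq P\int_M\left(|\nabla f|_\phi^2+f^2\right).
\end{equation}

The following estimate is proved in Section \ref{S-4}, using only Proposition \ref{P-2} and \eqref{E-Sob}.

\begin{prop}\label{P-3}
There is $s=s(n,p)>n$ such that $\||\nabla F|_\phi^2\|_s\leq P$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{T-1}]
The first estimate is Proposition \ref{P-1}. For the second we iterate as in \cite[Section 2]{Chen-He}. By \eqref{E-3-1}, $\t_\phi\L\geq\t F-B\l\L$. Multiply by $\L^{r-1}$, $r\geq2$, and integrate. In the term with $\t F$ we write $d\mu_\phi=e^Fd\mu$ and integrate by parts with respect to $g$. This gives
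\[
\begin{split}
(r-1)\int_M\L^{r-2}|\nabla\L|_\phi^2\leq{}&(r-1)\int_M\L^{r-2}\langle\nabla\L,\nabla F\rangle\\
&+\int_M\L^{r-1}|\nabla F|^2+B\int_M\l\L^r .
\end{split}
\]
By \eqref{E-3-0} we have $|\nabla F|^2\leq\L|\nabla F|^2_\phi$ and
\[
\langle\nabla\L,\nabla F\rangle\leq\L|\nabla\L|_\phi|\nabla F|_\phi\leq\tfrac12|\nabla\L|_\phi^2+\tfrac12\L^2|\nabla F|_\phi^2 .
\]
Consequently
\[
\int_M|\nabla\L^{r/2}|_\phi^2\leq Cr^2\int_M\left(\l+|\nabla F|_\phi^2\right)\L^r ,
\]
with $C$ independent of $r$.

Since $s>n$, we can fix $\kappa$ with $s'=s/(s-1)<\kappa<n/(n-1)$. By \eqref{E-Sob}, the H\"older inequality and Propositions \ref{P-2} and \ref{P-3},
\[
\|\L\|_{r\kappa}\leq(Pr^2)^{1/r}\|\L\|_{rs'},
\]
where $P$ does not depend on $r$. Take $r=r_j=2(\kappa/s')^j$ for $j\geq0$. The series $\sum1/r_j$ and $\sum(\log r_j)/r_j$ converge, so
\[
\sup\L\leq P\|\L\|_{2s'}\leq P .
\]
Now \eqref{E-3-0} and Proposition \ref{P-3} give $\|F\|_{W^{1,p_0}}\leq P$ with $p_0=2s$.
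\end{proof}

\section{The gradient estimate}\label{S-4}
This section contains the proof of Proposition \ref{P-3}. All norms and covariant derivatives are those of $\omega_\phi$, and we omit the subscript on norms.

\begin{proof}
Put $H=\t_\phi F$. By \eqref{E-H} and Proposition \ref{P-2}, $\|H\|_p\leq P$. Let
\[
u=1+e^{F/2}|\nabla F|^2 ;
\]
the weight $e^{F/2}$ is taken from \cite{CC1}. We compute in a unitary frame. Since $\Ric(\omega_\phi)=\Ric(\omega)-\i\p\bar\p F$, the Bochner formula reads
\[
\t_\phi|\nabla F|^2=|F_{,ij}|^2+|F_{i\bar j}|^2+2\langle\nabla H,\nabla F\rangle
+\left(\Ric(\omega)_{i\bar j}-F_{i\bar j}\right)F_{\bar i}F_j .
\]
Moreover
\[
\langle\nabla F,\nabla|\nabla F|^2\rangle=\operatorname{Re}(F_{,ij}F_{\bar i}F_{\bar j})+F_{i\bar j}F_{\bar i}F_j .
\]
The terms $F_{i\bar j}F_{\bar i}F_j$ cancel in $\t_\phi u$, and we find
\[
\begin{split}
e^{-F/2}\t_\phi u={}&\left|F_{,ij}+\tfrac12F_iF_j\right|^2+|F_{i\bar j}|^2+2\langle\nabla H,\nabla F\rangle\\
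&+\Ric(\omega)_{i\bar j}F_{\bar i}F_j+\tfrac12H|\nabla F|^2 .
\end{split}
\]
Since $\Ric(\omega)\geq-C\omega\geq-C\l\omega_\phi$, it follows that
\begin{equation}\label{E-4-1}
\t_\phi u\geq2e^{F/2}\langle\nabla H,\nabla F\rangle-C(\l+|H|)u .
\end{equation}

Fix $q>1$. Integration by parts gives
\[
\begin{split}
-\int_Mu^{q-1}e^{F/2}\langle\nabla H,\nabla F\rangle={}&\int_Mu^{q-1}e^{F/2}H\left(H+\tfrac12|\nabla F|^2\right)\\
&+(q-1)\int_Mu^{q-2}e^{F/2}H\langle\nabla u,\nabla F\rangle .
\end{split}
\]
For the last term we use
\[
2e^{F/2}|H||\nabla u||\nabla F|\leq\tfrac12|\nabla u|^2+2e^{F/2}H^2u .
\]
Multiplying \eqref{E-4-1} by $u^{q-1}$ and integrating, we therefore obtain
\begin{equation}\label{E-4-2}
\int_M|\nabla u^{q/2}|^2\leq P\int_M\left((\l+|H|)u^q+H^2u^{q-1}\right).
\end{equation}

We now choose $q>1$ and $\kappa<n/(n-1)$ so that, with $p'=p/(p-1)$,
\begin{equation}\label{E-4-3}
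p'<\kappa,\qquad\frac{(q-1)p}{p-2}<q\kappa,\qquad q\kappa>n .
\end{equation}
For $q=n-1$ and $\kappa=n/(n-1)$, each of the first two conditions is equivalent to $p>n$, and $q\kappa=n$. So it suffices to take $q$ slightly larger than $n-1$, and then $\kappa$ close enough to $n/(n-1)$.

Let $s=q\kappa$ and $X=\|u\|_s\geq1$. By \eqref{E-Sob}, \eqref{E-4-2}, \eqref{E-4-3} and the H\"older inequality,
\[
X^q\leq P\left(\|u\|_{qp'}^q+X^{q-1}\right).
\]
Since $1<qp'<s$, we have $\|u\|_{qp'}\leq X^\theta\|u\|_1^{1-\theta}$ for some $\theta=\theta(n,p)<1$. Also $\|u\|_1\leq P$, because $\int_M|\nabla F|^2=-\int_MFH\leq P$. Thus $X^q\leq P(X^{\theta q}+X^{q-1})$, and $X\leq P$.
\end{proof}

\section{Higher order estimates and proof of the main theorem}
\begin{proof}[Proof of Theorem \ref{T}]
By \eqref{E-R}, condition \eqref{E-H} holds with $h=(1+R_\phi^2)^{1/2}$ and a larger $K$. Theorem \ref{T-0} gives $L\leq C(1+I(\phi))$, and then Theorem \ref{T-1} gives \eqref{E-main}.

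Now let $R_\phi=\underline R$. By Theorem \ref{T-1} with $p=2n$, \eqref{E-3-0} and the Sobolev embedding,
\begin{equation}\label{E-5-1}
P^{-1}\omega\leq\omega_\phi\leq P\omega,\qquad\|F\|_{C^\gamma}\leq P,
\end{equation}
where $\gamma=1-2n/p_0\in(0,1)$ depends only on $n$. Let $\Gamma=1+\sup|\nabla g_\phi|$, where the derivative and the norm refer to $g$. We claim that $\Gamma\leq P$, and may assume $\Gamma\geq2$.

We first estimate the Ricci curvature in terms of $\Gamma$. Given $x\in M$, take a chart from a fixed finite atlas and compose it with an affine map, so that $x$ is the origin and $g_{\phi,i\bar j}(0)=\delta_{ij}$. The linear part of this map and its inverse are bounded by $P$. For $r=(P\Gamma)^{-1}$ with $P$ large enough, the matrix $\hat g_{i\bar j}(y)=g_{\phi,i\bar j}(ry)$ is defined on the unit ball $B_1$ and is within $1/(4n)$ of the identity in $C^1$. The function $\hat F=\log\det\hat g$ satisfies
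\begin{equation}\label{E-5-2}
\hat g^{i\bar j}\hat F_{i\bar j}=-r^2\underline R,\qquad\osc_{B_1}\hat F\leq Pr^\gamma,
\end{equation}
where the second statement follows from \eqref{E-5-1}.

On a slightly smaller ball, write $\hat g_{i\bar j}=\hat\phi_{i\bar j}$ with $\|\hat\phi\|_{C^1}\leq C$. We apply the Schauder estimates alternately to the equation in \eqref{E-5-2} and to $\hat g^{i\bar j}(\p_k\hat\phi)_{i\bar j}=\p_k\hat F$. Starting from the $C^1$ bound for $\hat g$, this gives
\begin{equation}\label{E-5-3}
\|\hat g\|_{C^k(B_{1/2})}\leq C_k,
\end{equation}
with $C_k$ independent of $L$. One more application to \eqref{E-5-2} gives $\|\hat F-\hat F(0)\|_{C^3(B_{1/4})}\leq Pr^\gamma$. The Ricci form $\Ric_\phi$ of $\omega_\phi$ is $-\i\p\bar\p\hat F$, and $x$ is arbitrary. Hence, with norms and derivatives of $\omega_\phi$,
\begin{equation}\label{E-5-4}
|\Ric_\phi|\leq P\Gamma^{2-\gamma},\qquad|\nabla\Ric_\phi|\leq P\Gamma^{3-\gamma}.
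\end{equation}

Let $T$ be the difference of the connections of $g_\phi$ and $g$, and put $S=|T|_\phi^2$. Then $P^{-1}\Gamma^2\leq\sup S\leq P\Gamma^2$. Calabi's third order identity, in the form given in \cite{PSS}, and Yau's identity for $\t_\phi\L$ \cite{Yau} give, in view of \eqref{E-5-1},
\begin{equation}\label{E-5-5}
\begin{split}
\t_\phi S&\geq-C|\nabla\Ric_\phi|S^{1/2}-C|\Ric_\phi|S-P(1+S),\\
\t_\phi\L&\geq P^{-1}S-P(1+|\Ric_\phi|).
\end{split}
\end{equation}
Let $\L_0=\sup\L\in[n,P]$, and consider a maximum point of $\log S-\log(2\L_0-\L)$. There $S\geq\frac12\sup S$ and $\nabla S/S=-\nabla\L/(2\L_0-\L)$. The gradient terms in the Laplacian thus cancel, and \eqref{E-5-4} and \eqref{E-5-5} give
\[
0\geq\frac{\t_\phi S}{S}+\frac{\t_\phi\L}{2\L_0-\L}\geq P^{-1}\Gamma^2-P\Gamma^{2-\gamma}.
\]
So $\Gamma\leq P$, as claimed.

In particular $r\geq P^{-1}$, and \eqref{E-5-3} gives $\|g_\phi\|_{C^k(M,g)}\leq e^{C_kL}$. This bounds $\t\phi$ in every $C^k$. Since $|\phi|\leq CL$, the Schauder estimates for $\t$ yield \eqref{E-Ck}.
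\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
(1) A cscK potential minimizes $\mathcal M$ \cite{BB}. Hence $\delta I(\phi)-D\leq\mathcal M(\phi)\leq0$, and \eqref{E-Ck} applies.

(2) Our constants depend on the background only through its local geometry, its Sobolev constants and the constants in \eqref{E-alpha} and \eqref{E-Kol}. These are uniform in a compact smooth family. For \eqref{E-alpha} this follows from the local proof in \cite{Tian}, and the constant in \eqref{E-Kol} is controlled by those in \eqref{E-alpha} \cite[Theorem A]{DGG}.

Normalize $\sup\phi_t=0$, and let $P$ denote constants of the form $e^{C(1+I(\phi_t))}$. By Theorem \ref{T}, $\|\phi_t\|_{C^4}\leq P$ and the cscK metric is bounded below by $P^{-1}g$. The $(1,1)$-form determined by the same function $\phi_t$ and by $J_0$ differs from the cscK form by at most $tP$ in $C^2$. So either $tP\geq1$, or this form is K\"ahler for $J_0$ and its scalar curvature is within $tP$ of $\underline R$. By the hypothesis on $J_0$, in both cases $tP\geq c$ after enlarging $P$. This is the first inequality, and the second follows from \eqref{E-conv}.

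(3) Write $\omega_t=\omega_{\phi_t}$ with $\p_t\phi_t=R_{\phi_t}-\underline R$ and $\phi_0=0$. The $L^1$ Mabuchi distance satisfies $d_1(0,\phi_t)\leq Ct$. By Darvas \cite[Theorem 5.5]{Darvas}, $\int_M|\phi_t|\,(d\mu+d\mu_{\phi_t})\leq Cd_1(0,\phi_t)$. Hence $I(\phi_t)\leq Ct$, and \eqref{E-main} together with \eqref{E-3-0} gives the claim.
\end{proof}

We close with two questions. The lower bound in Corollary \ref{C}(2) suggests a matching upper bound: in an algebraic family, is $I(\phi_t)=O(\log(1/|t|))$? When the limit fiber is smooth, Theorem \ref{T} would then bound all derivatives of the cscK metrics by powers of $1/|t|$. It would also be interesting to know whether the conclusion of Corollary \ref{C}(3) holds on every K\"ahler surface with no assumption on the scalar curvature.

\end{document}
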